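\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[mathscr]{euscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\cone}{cone}
\newcommand{\id}{\mathrm{id}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\tH}{\mathscr{H}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[t-structures and the Koszul complex]{A short proof that perfect complexes over a singular Noetherian ring admit no bounded t-structure}
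\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of Smith's theorem that the category of perfect complexes over a singular, commutative, Noetherian ring has no bounded t-structure. The point is that, for any t-structure, the cohomology objects of the Koszul complex of a maximal ideal are shifted sums of copies of the residue field. The same tools show that a singular ring with connected spectrum has only the trivial t-structures. Neither proof needs a bound on the Krull dimension.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A t-structure, in the sense of Beilinson, Bernstein and Deligne \cite{bbd}, is a way of truncating the objects of a triangulated category. It provides an abelian category, the heart, and a cohomology theory with values in it. Over a regular ring the usual truncations of a perfect complex are again perfect, so $\Perf(R)$ has a bounded t-structure. Antieau, Gepner and Heller found obstructions to bounded t-structures in negative $K$-theory, and conjectured that the perfect complexes on a singular, finite dimensional, Noetherian scheme never admit one \cite[Conjecture 1.5]{agh}.

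Smith proved the affine case \cite[Theorem 1.2]{smith}. His proof extends the t-structure to the unbounded derived category, applies the classification by filtrations of $\Spec R$ due to Alonso Tarr\'io, Jerem\'ias L\'opez and Saor\'in \cite{ajs}, and uses the infinite generation of local cohomology. Neeman proved the full conjecture by comparing the extended t-structure with the standard one and approximating coherent complexes by perfect ones \cite{neeman}. Biswas, Chen, Manali Rahul, Parker and Zheng gave a proof by lifting t-structures to a completion of the category, under a finitistic dimension hypothesis \cite{bcmpz}. Clark, Lank, Manali Rahul and Parker, working again with filtrations, extended Smith's results to arbitrary Krull dimension and to connected supports \cite{clmp}.

Each of these proofs transports the t-structure to a larger category and analyses it there. We show that for rings this is unnecessary, and prove the following theorem directly.

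\begin{thm}
\label{introbounded}
Let $R$ be a singular, Noetherian ring. Then no t-structure on $\Perf(R)$ is non-degenerate. In particular, none is bounded.
\end{thm}

For $R$ of finite Krull dimension, the last sentence is Smith's main theorem. We also recover his second theorem \cite[Theorem 1.3]{smith}, which is the irreducible, finite dimensional case of the following.

\begin{thm}
\label{introtrivial}
Let $R$ be a singular, Noetherian ring with connected spectrum. Then the aisle of any t-structure on $\Perf(R)$ is $0$ or $\Perf(R)$.
\end{thm}

In view of \cite{clmp}, what we offer is the proofs rather than the added generality. The argument for theorem \ref{introbounded} is as follows. A maximal ideal $\m$ annihilates the identity morphism of its Koszul complex, and this property survives truncation in any t-structure. So the heart contains a non-zero complex $X$ whose cohomology modules are vector spaces over $k=R/\m$. A non-zero linear map from the highest of these to the lowest gives a non-zero self-extension of $X$, of negative degree unless the two degrees coincide. Objects of a heart have no negative self-extensions, so $X$ is a shifted sum of copies of $k$. Thus $k$ is perfect, and $R_\m$ is regular. Beyond the formal properties of t-structures, the only input is the homological characterisation of regular local rings.

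Two of the ideas come from earlier work. Smith already obtains the residue field by truncating a Koszul complex \cite[Lemma 6.3]{smith}, after using the classification to identify the truncation with the standard one. Mapping the highest cohomology module to the lowest is a standard device, and the closest use of it that we know is Kawatani's. He shows in this way that, over an Artinian local ring, an object which is stable for a Bridgeland stability condition is a shift of the residue field \cite[Lemma 3.5 and the proof of Proposition 3.7]{kawatani}. The link we supply is lemma \ref{annihilator}, which produces a suitable object in the heart without knowing anything about the t-structure. It relies on $\m$ being generated by global functions, and we make no claim about non-affine schemes.

The proof of theorem \ref{introbounded} is complete at the end of section \ref{secbounded}. Section \ref{secarbitrary} is needed only for theorem \ref{introtrivial}.

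\subsection{Notation and conventions}

Throughout, $R$ is a commutative, Noetherian ring. It is \textbf{singular} if $R_\m$ is not regular for some maximal ideal $\m$. We write $\D(R)$ for the derived category, and $\Perf(R)$ for the full subcategory of \textbf{perfect complexes}, meaning those isomorphic in $\D(R)$ to a bounded complex of finitely generated projective modules. Indexing is cohomological, and $\HH^i$ always denotes the ordinary cohomology of a complex. We set $\Supp X=\{\p\in\Spec R \mid X_\p\not\simeq 0\}$.

Composition in $\D(R)$ is $R$-bilinear. An ideal $I$ \textbf{annihilates} $X\in\D(R)$ if $x\cdot\id_X=0$ in $\D(R)$ for all $x\in I$. In that case $I$ also annihilates every shift of $X$ and every module $\HH^i(X)$.

We use the theorem of Auslander, Buchsbaum and Serre in the following form: a Noetherian local ring whose residue field has finite projective dimension is regular \cite[Theorem 2.2.7]{bh}.

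\section{Preliminaries on t-structures}

This section fixes notation. All of it is in \cite[\S 1.3]{bbd}.

\begin{definition}
Let $\U$ and $\V$ be full subcategories of a triangulated category $\C$, closed under isomorphism, and put $\U^{\le n}=\U[-n]$ and $\V^{\ge n}=\V[-n]$. The pair $(\U,\V)$ is a \textbf{t-structure}, with \textbf{aisle} $\U$ and \textbf{coaisle} $\V$, if:
\begin{enumerate}
\item $\U[1]\subseteq\U$ and $\V[-1]\subseteq \V$.
\item $\Hom(A,B)=0$ whenever $A\in\U^{\le n}$, $B\in\V^{\ge m}$ and $n<m$.
\item For each $n$, every $X\in\C$ lies in a triangle $\tau^{\le n}X\to X\to\tau^{\ge n+1}X$ with $\tau^{\le n}X\in\U^{\le n}$ and $\tau^{\ge n+1}X\in\V^{\ge n+1}$.
\end{enumerate}
\end{definition}

The aisle and coaisle are closed under extensions. Their intersection is the \textbf{heart}. It contains the \textbf{cohomology objects}
\[ \tH^n(X)=(\tau^{\ge n}\tau^{\le n}X)[n] \]
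of any $X\in\C$. By axiom (2), an object $X$ of the heart satisfies $\Hom(X,X[j])=0$ for all $j<0$.

A t-structure is \textbf{bounded} if each object lies in $\U^{\le n}\cap\V^{\ge -n}$ for some $n$. It is \textbf{non-degenerate} if
\[ \bigcap_n\U^{\le n}=0 \qquad\text{and}\qquad \bigcap_n\V^{\ge n}=0. \]
Bounded t-structures are non-degenerate, since $\U^{\le n}\cap\V^{\ge n+1}=0$ by axiom (2).

In a non-degenerate t-structure, every non-zero object has a non-zero cohomology object \cite[Proposition 1.3.7]{bbd}. Indeed, if all $\tH^n(X)$ vanish, then $\tau^{\le n}X$ and $\tau^{\ge n}X$ are independent of $n$ up to isomorphism. They then lie in the two intersections above, and so $X\simeq 0$.

\section{Results on annihilators and cohomology}

We need three short lemmas. The first two are standard.

\begin{lem}
\label{koszul}
Let $I=(x_1,\dots,x_r)$ be a proper ideal, and let $K$ be the Koszul complex on $x_1,\dots,x_r$. Then $K$ is a non-zero perfect complex, and $I$ annihilates $K$.
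\end{lem}

\begin{proof}
The complex $K$ is the exterior algebra on a free module with basis $e_1,\dots,e_r$ in degree $-1$, with the derivation given by $d(e_j)=x_j$. It is perfect, and $\HH^0(K)=R/I\neq 0$. The identity $d(e_j\wedge w)+e_j\wedge dw=x_jw$ shows that multiplication by $x_j$ is null-homotopic.
\end{proof}

\begin{lem}
\label{toptobottom}
Let $X,Y\in\D(R)$ satisfy $\HH^i(X)=0$ for $i>b$ and $\HH^i(Y)=0$ for $i<a$. If there is a non-zero homomorphism $f\colon\HH^b(X)\to\HH^a(Y)$, then $\Hom(X,Y[a-b])\neq 0$.
\end{lem}

\begin{proof}
After replacing $X$ and $Y$ by quasi-isomorphic complexes, we have $X^i=0$ for $i>b$ and $Y^i=0$ for $i<a$. The composite
\[ X^b\twoheadrightarrow\HH^b(X)\xrightarrow{\ f\ }\HH^a(Y)\hookrightarrow Y^a, \]
together with zero in all other degrees, is a chain map $X\to Y[a-b]$. It induces $f$ on $\HH^b$, so it is non-zero in $\D(R)$.
\end{proof}

\begin{lem}
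\label{annihilator}
Fix a t-structure on $\Perf(R)$. If an ideal $I$ annihilates a perfect complex $X$, then it annihilates all truncations of $X$, and hence all the objects $\tH^n(X)$.
\end{lem}

\begin{proof}
Let $A\xrightarrow{u}X\xrightarrow{v}B$ be a truncation triangle, and let $x\in I$. Since $\Hom(A,B[-1])=0=\Hom(A[1],B)$, the maps
\[ u\circ-\colon\Hom(A,A)\to\Hom(A,X), \qquad -\circ v\colon\Hom(B,B)\to\Hom(X,B) \]
are injective. They send $x\cdot\id_A$ to $(x\cdot\id_X)\circ u=0$, and $x\cdot\id_B$ to $v\circ(x\cdot\id_X)=0$.
\end{proof}

\section{Bounded t-structures on the category of perfect complexes}
\label{secbounded}

We can now prove theorem \ref{introbounded}, in its contrapositive form.

\begin{thm}
\label{main}
If $\Perf(R)$ has a non-degenerate t-structure, for instance a bounded one, then $R_\m$ is regular for every maximal ideal $\m$.
\end{thm}

\begin{proof}
Put $k=R/\m$, and let $K$ be the Koszul complex on a finite set of generators of $\m$. Since $K\not\simeq 0$, some cohomology object $X=\tH^n(K)$ is non-zero. By lemmas \ref{koszul} and \ref{annihilator}, $\m$ annihilates $X$. So each $\HH^i(X)$ is a $k$-vector space.

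Let $a\le b$ be the least and greatest degrees in which the perfect complex $X$ has non-zero cohomology. There is a non-zero linear map $\HH^b(X)\to\HH^a(X)$, so $\Hom(X,X[a-b])\neq 0$ by lemma \ref{toptobottom}. As $X$ lies in the heart, this forces $a=b$.

Therefore $X\simeq k^{\oplus s}[-a]$ for some $s\ge 1$. Since $X$ is perfect, $k$ has finite projective dimension over $R$, and hence over $R_\m$. By the theorem of Auslander, Buchsbaum and Serre, $R_\m$ is regular.
\end{proof}

\begin{rem}
The proof that $R_\m$ is regular applies unchanged to a non-degenerate t-structure on any full triangulated subcategory of $\Perf(R)$ containing $K$. In particular, if the perfect complexes supported on a closed subset $Z\subseteq\Spec R$ have a bounded t-structure, then $R$ is regular at every closed point of $Z$, and so at every point of $Z$. This is the non-trivial implication of \cite[Theorem 0.1]{neeman} for affine schemes.
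\end{rem}

\section{Arbitrary t-structures on the category of perfect complexes}
\label{secarbitrary}

To deduce theorem \ref{introtrivial}, we show that over a connected spectrum only the trivial t-structures are degenerate. Let $(\U,\V)$ be any t-structure on $\Perf(R)$, and set
\[ \Supp\V=\bigcup_{B\in\V}\Supp B. \]
The next lemma is a pointwise form of the comparison with the standard t-structure that is central to \cite{neeman} and \cite{bcmpz}. It will do the job done by the weak Cousin condition in \cite{ajs}.

\begin{lem}
\label{comparison}
For each $\p\in\Supp\V$ there is an integer $c$ such that $\HH^i(A)_\p=0$ for all $n$, all $A\in\U^{\le n}$ and all $i>n+c$.
\end{lem}

\begin{proof}
Choose $B\in\V$ with $B_\p\not\simeq0$. For $x\in\p$, the complex $B'=\cone(x\cdot\id_B)[-1]$ is an extension of $B$ by $B[-1]$, so it lies in $\V$. Moreover $B'_\p\not\simeq 0$, because by Nakayama's lemma $x$ does not act surjectively on a non-zero module $\HH^i(B)_\p$. Apply this construction successively to generators $x_1,\dots,x_r$ of $\p$. The result is the complex $Y\simeq(K\otimes^{\mathbf L}_R B)[-r]$, where $K$ is the Koszul complex on these generators. Thus $Y\in\V$ and $Y_\p\not\simeq 0$, and $\p$ annihilates $Y$ by lemma \ref{koszul}. Let $c$ be the least integer with $\HH^c(Y)_\p\neq0$. This module is a vector space over $k(\p)=R_\p/\p R_\p$.

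Take $A\in\U^{\le n}$ with $A_\p\not\simeq0$, and let $b$ be the greatest integer with $\HH^b(A)_\p\neq0$. By Nakayama's lemma $\HH^b(A)_\p$ surjects onto $k(\p)$, so it has a non-zero map to $\HH^c(Y)_\p$. Since $A$ is perfect, lemma \ref{toptobottom} over the ring $R_\p$ gives
\[ \Hom_{\D(R)}(A,Y[c-b])_\p\cong\Hom_{\D(R_\p)}(A_\p,Y_\p[c-b])\neq0. \]
But $Y[c-b]\in\V^{\ge b-c}$, so $b-c\le n$.
\end{proof}

\begin{prop}
\label{nondegenerate}
Suppose that $\Spec R$ is connected, and that $\U$ and $\V$ are both non-zero. Then $(\U,\V)$ is non-degenerate.
\end{prop}

\begin{proof}
The set $\Supp\V$ is non-empty and closed under specialization. We claim that it is also closed under generization. Let $\q\subseteq\p$ be primes with $\p\in\Supp\V$, and take $c$ as in lemma \ref{comparison}. Consider the truncation triangle $A\to R\to B$ with $A\in\U^{\le -c-1}$ and $B\in\V^{\ge -c}$. Then $\HH^0(A)_\p=0$, so $\HH^0(A)_\q=0$, and $R_\q$ embeds in $\HH^0(B)_\q$. Since $B$ is a shift of an object of $\V$, we get $\q\in\Supp\V$.

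It follows that each of the finitely many irreducible components of $\Spec R$ is either contained in $\Supp\V$ or disjoint from it. So $\Supp\V$ is open and closed, and therefore equals $\Spec R$. If $A\in\bigcap_n\U^{\le n}$, lemma \ref{comparison} now gives $\HH^i(A)_\p=0$ for every $i$ and every $\p$. Hence $\bigcap_n\U^{\le n}=0$.

The functor $X\mapsto X^\vee=\mathbf{R}\!\Hom_R(X,R)$ is an exact duality of $\Perf(R)$. So the essential images $(\V^\vee,\U^\vee)$ form a t-structure, with $(\V^\vee)^{\le n}=(\V^{\ge -n})^\vee$. Its coaisle $\U^\vee$ is non-zero, and the argument above applied to it gives $\bigcap_n\V^{\ge n}=0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{introtrivial}]
Since $R$ is singular, theorem \ref{main} shows that any t-structure $(\U,\V)$ on $\Perf(R)$ is degenerate. By proposition \ref{nondegenerate}, either $\U=0$ or $\V=0$. In the second case $\tau^{\le 0}X\simeq X$ for all $X$, so $\U=\Perf(R)$.
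\end{proof}

\end{document}
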